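\documentclass[a4paper,11pt]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\title{Level raising and the homological dimension \\ of arithmetic differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newenvironment{xmps}[1][Examples]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{rmk}[1][Remark]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{rmks}[1][Remarks]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
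\DeclareMathOperator{\length}{length}
\newcommand{\sExt}{\mathcal E\!\mathit{xt}}

\begin{document}

\maketitle

\begin{abstract}
We show that the ring of arithmetic differential operators on a smooth affine formal scheme of relative dimension $d$ has homological dimension $d+1$, and that this drops to $d$ when $p$ is inverted.
The latter value also holds with overconvergent singularities and for the weakly complete Weyl algebra.
The proof compares the multiplicities of a module at two consecutive levels by means of Frobenius descent and a blowing up.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Pierre Berthelot introduced arithmetic differential operators in \cite{Ber96} in order to provide $p$-adic cohomology with a theory of coefficients.
The starting point is Grothendieck's ring of differential operators, which contains all the divided powers $\partial^{[n]} = \partial^n/n!$ and is not noetherian outside characteristic zero.
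One therefore lets the denominators in gradually.
On a smooth formal scheme $\mathcal X$ over a $p$-adic discrete valuation ring, the operators $\partial^{[n]}$ with $n \leq p^m$ generate a noetherian sheaf of rings $\mathcal D^{(m)}_{\mathcal X}$, said to be of \emph{level} $m$.
The sheaf $\mathcal D^\dagger_{\mathcal X}$ is the union of their $p$-adic completions, and $\mathcal D^\dagger_{\mathcal X,\mathbb Q}$ is obtained by inverting $p$.

One of the first invariants of a ring is its \emph{homological dimension}\footnote{By which we always mean the left global dimension.}.
For the Weyl algebra in $d$ variables over a field of characteristic zero, it is equal to $d$ by a theorem of Roos (\cite{Roo72}).
Smith showed in \cite{Smi87} that the same is true of Grothendieck's differential operators on a smooth affine variety of dimension $d$ in positive characteristic.
In mixed characteristic, Berthelot used Frobenius descent to prove that, when $\mathcal X$ is affine of relative dimension $d$, the homological dimension of $\Gamma(\mathcal X, \mathcal D^\dagger_{\mathcal X,\mathbb Q})$ lies between $d$ and $2d+1$ (section 4.4 of \cite{Ber00}, see also section 4.3 of \cite{Car21}).
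He left the exact value open.
Noot-Huyghe later established finiteness in the presence of overconvergent singularities, as well as for the weakly complete Weyl algebra $A_d(K)^\dagger$ (\cite{Noo07}).

Bernstein's inequality, proved by Caro in \cite{Car11} without any Frobenius structure, implies that \emph{finitely presented} modules have projective dimension at most $d$.
For the noetherian completions of the Weyl algebra, an inequality of this kind settles the question (see \cite{AW13} and theorem A.1 of \cite{Bod25}).
Berthelot's ring is not noetherian, however, and passing to a countable union may increase homological dimension by one (\cite{Bers58}).
We are thus left with $d$ and $d+1$.
As far as we know, it had not been decided which one is correct, even for the affine line.

Our main result (corollaries \ref{maincor} and \ref{flag}, and theorem \ref{integral}) gives the exact value in all these cases.
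We assume that the residue field is perfect, with no restriction on $p$ or on ramification, and we obtain:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|c}
\text{ring} & & \text{homological dimension} \\ \hline
\Gamma(\mathcal X, \mathcal D^\dagger_{\mathcal X,\mathbb Q}) & \mathcal X \text{ affine} & d \\
\Gamma(\mathcal X, \mathcal D^\dagger_{\mathcal X}({}^\dagger Z)_{\mathbb Q}) & \mathcal X \text{ affine, } Z \text{ a divisor} & d \\
A_d(K)^\dagger & & d \\
\Gamma(\mathcal X, \mathcal D^\dagger_{\mathcal X}) & \mathcal X \text{ affine} & d+1 \\
\Gamma(\mathcal X, \mathcal D^\dagger_{\mathcal X,\mathbb Q}) & \mathcal X \text{ a flag variety} & 2d.
\end{array}
\]
In particular, the first three rings are hereditary when $d=1$.

The obstruction to the value $d$ is a $\varprojlim^1$ of modules of the form $\Ext^d$, and we have to control them uniformly in the level.
Their characteristic cycles may acquire new components when the level is raised.
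We show that this can only happen at the expense of a component with larger support: once they are sorted by the dimension of their support, the multiplicities decrease for the \emph{lexicographic} order.
A similar behavior is known for Segre numbers in singularity theory (\cite{GG99}).
The inequality comes from the fact that two consecutive levels differ by a blowing up.
This is implicit in Berthelot's proof of his flatness theorem (3.5.3 of \cite{Ber96}), and it is how levels are compared in \cite{Shi15} and \cite{GLQ22} when they are negative.

The article is organized as follows.
The first section belongs to commutative algebra: we attach a sequence of multiplicities to a cone and prove two inequalities.
In section two, we recall Frobenius descent modulo $p$ and describe the change of level as a blowing up.
In section three, we define the multiplicities of level $m$ and compare them in theorem \ref{raise} with those of level $m+1$.
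In section four, we let the level go to infinity.
The homological dimensions are computed in the last section.

\section{Multiplicities of cones} \label{cones}

We let $B$ be a commutative algebra of finite type over an artinian local ring and we assume that $X := \mathrm{Spec}(B)$ has dimension at most $d$.
We endow $P := B[\xi_1, \ldots, \xi_d]$ with its usual grading.
All modules are finitely generated.
The dimension of a module is that of its support (and $-\infty$ for the zero module), and the dimension of a point $y \in X$ is that of its closure.
If $\mathfrak q$ is a prime of $P$ lying over $y$, then
\begin{equation} \label{dimfor}
\dim P/\mathfrak q = \dim y + \dim \left(\kappa(y) \otimes_B P/\mathfrak q\right).
\end{equation}

If $G$ is a graded $P$-module and $y \in X$, we denote by $\Gamma_y(G)$ the largest submodule of the localization $G_y$ which is killed by a power of the maximal ideal $\mathfrak m_y$ of $B_y$.
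Its Hilbert series
\[
h_y(G) := \sum_{n} \length_{B_y}\left(\Gamma_y(G)_n\right) z^n
\]
is a rational function.
When $\Gamma_y(G)$ is not zero and has dimension $r$ over $P_y$, the function $(1-z)^rh_y(G)$ takes a finite positive value at $z=1$.

\begin{dfn}
Let $e \in \mathbb Z_{\geq 0}$ and $G$ a graded $P$-module of dimension at most $e$.
The \emph{multiplicity of $G$ over $y$} is
\[
\mu^e_y(G) := \sum_{\mathfrak q} \length(G_{\mathfrak q}) \deg(\mathfrak q),
\]
where $\mathfrak q$ runs through the primes of $\Supp G$ lying over $y$ such that $\dim P/\mathfrak q = e$, and $\deg(\mathfrak q)$ is the multiplicity of the graded algebra $\kappa(y) \otimes_B P/\mathfrak q$.
The \emph{sequence of multiplicities} of $G$ is
\[
\mu^e(G) := (\mu_d, \ldots, \mu_0) \in \mathbb Z_{\geq 0}^{d+1} \quad \mathrm{with} \quad \mu_i := \sum_{\dim y = i} \mu^e_y(G).
\]
\end{dfn}

We will always compare such sequences \emph{lexicographically}, starting with $\mu_d$.
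This is a well-ordering of $\mathbb Z_{\geq 0}^{d+1}$ which is compatible with addition.

\begin{rmks}
\begin{enumerate}
\item The function $\mu^e$ is additive in short exact sequences and insensitive to a shift of the grading.
It vanishes exactly when $\dim G < e$.
\item By the associativity formula for multiplicities, we have
\begin{equation} \label{limz}
\mu^e_y(G) = \lim_{z \to 1} (1-z)^{e - \dim y} h_y(G).
\end{equation}
Equivalently, when $r := e - \dim y \geq 0$,
\begin{equation} \label{limn}
\mu^e_y(G) = \lim_{n \to \infty} \frac {r!}{n^r} \sum_{i \leq n} \length_{B_y}\left(\Gamma_y(G)_i\right).
\end{equation}
\end{enumerate}
\end{rmks}

If $W \subset \mathrm{Spec}(P)$ is a closed cone, we denote by $\mathrm K(W)$ the Grothendieck group of graded $P$-modules supported in $W$.
We let $\mathbb Z[z^{\pm 1}]$ act on it by $z[G] := [G(-1)]$.

\begin{prop} \label{balance}
Let $G, G', T$ be graded $P$-modules and $W := \Supp(G \oplus G' \oplus T)$.
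Assume that $G$ and $G'$ have dimension at most $e$ and that
\[
[G] - [G'] = (1-z)[T] \quad \mathrm{in} \quad \mathrm K(W).
\]
Then $\mu^e(G') \leq \mu^e(G)$.
\end{prop}

\begin{proof}
If $\dim W \leq e$, then $\mu^e$ is defined on $\mathrm K(W)$ and we get an equality.
Otherwise, call an irreducible component of $W$ \emph{large} if its dimension exceeds $e$, and let $j$ be the maximal dimension of the image in $X$ of the generic point of a large component.

We fix a point $y$ of dimension $i \geq j$ and we first show that
\[
Q \mapsto (1-z)^{e-i}h_y(Q)
\]
is additive, modulo rational functions vanishing at $z=1$, on modules supported in $W$.
Since $\Gamma_y$ is left exact, we have to consider a surjection $Q \to Q''$ and the cokernel $C$ of $\Gamma_y(Q) \to \Gamma_y(Q'')$.
Let $W^y$ be the union of the components of $W$ whose generic point lies over a strict generization of $y$.
None of them is large, by the choice of $j$.
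Let $\mathfrak q$ be a prime lying over $y$.
If $\mathfrak q \notin W^y$, then the generic points of all the components of $W$ through $\mathfrak q$ lie over $y$, so that $Q_{\mathfrak q}$ is killed by a power of $\mathfrak m_y$ and $C_{\mathfrak q} = 0$.
If $\mathfrak q \in W^y$, then $\mathfrak q$ is not a generic point of $W^y$ and $\dim P/\mathfrak q \leq e-1$.
It follows from \eqref{dimfor} that $C$ has dimension at most $e-i-1$ over $P_y$ (and is zero when $i \geq e$).
The product of its Hilbert series with $(1-z)^{e-i}$ therefore vanishes at $z=1$, as asserted.

Our hypothesis and formula \eqref{limz} now give
\[
\mu^e_y(G) - \mu^e_y(G') = \lim_{z \to 1^-} (1-z)^{e+1-i} h_y(T) \geq 0.
\]
Assume moreover that $i = j$ and that $y$ is the image of the generic point of a large component.
This component has to be a component of $\Supp T$.
Thus $\Gamma_y(T)$ is not zero and has dimension at least $e+1-j$, and the above limit cannot vanish.
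Summing over $y$, we see that $\mu_i(G') \leq \mu_i(G)$ for all $i \geq j$, with strict inequality when $i=j$.
\end{proof}

A $P$-module $Q$ which is not graded gives rise to two cones.
We write $\gr^\infty Q$ for the graded module attached to a good increasing filtration (for the degree in $\xi$), and $\gr^0 Q$ for the graded module attached to a stable decreasing filtration (for the ideal generated by $\xi_1, \ldots, \xi_d$).
We have $\dim \gr^0 Q \leq \dim Q = \dim \gr^\infty Q$.

\begin{rmk}
The dimensions and multiplicities of these modules do not depend on the filtrations.
Let us recall the usual argument, since we will also apply it to lattices.
Let $t$ be a central element in a noetherian ring and $L, L'$ two finitely generated $t$-torsion free modules such that $L[1/t] = L'[1/t]$.
In order to compare $L/tL$ with $L'/tL'$, we may use the modules $L + t^nL'$ to reduce to the case $tL' \subset L \subset L'$.
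Both quotients are then extensions, in opposite orders, of $L'/L$ and $L/tL'$.
Here, one applies this to Rees modules.
Using induced filtrations, it follows that $\mu^e(\gr^\infty Q)$ and $\mu^e(\gr^0 Q)$ are additive on modules of dimension at most $e$.
\end{rmk}

\begin{prop} \label{zeroinf}
If $Q$ is a $P$-module of dimension at most $e$, then
\[
\mu^e(\gr^0 Q) \leq \mu^e(\gr^\infty Q).
\]
\end{prop}

\begin{proof}
By additivity, we may assume that $Q = P/\mathfrak q$ has dimension $e$, where $\mathfrak q$ is a prime lying over some point $y$.
If $\mathfrak q$ is homogeneous, both graded modules are equal to $Q$.
We assume that it is not.
Since both modules are supported over the closure of $y$, it is sufficient to prove the \emph{strict} inequality $\mu^e_y(\gr^0 Q) < \mu^e_y(\gr^\infty Q)$.

The domain $O := \kappa(y) \otimes_B Q$ has dimension $r := e - \dim y$.
Let $F_n \subset O$ be the image of the polynomials of degree at most $n$ and $I \subset O$ the ideal generated by $\xi_1, \ldots, \xi_d$.
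There exists a non zero element of $\mathfrak q$ whose lowest homogeneous component, of degree $a$ say, is not in $\mathfrak q$.
This component provides a non zero element $g \in F_a \cap I^{a+1}$.
If $n + 1= (a+1)s$, the kernel of the surjection $F_n \to O/I^{n+1}$ contains $g^sF_{s-1}$, so that
\[
\dim_{\kappa(y)} O/I^{n+1} \leq \dim_{\kappa(y)} F_n - \dim_{\kappa(y)} F_{s-1}.
\]
We let $s$ go to infinity and obtain from \eqref{limn}
\[
\mu^e_y(\gr^0 Q) \leq \left(1 - \frac 1{(a+1)^r}\right) \mu^e_y(\gr^\infty Q) < \mu^e_y(\gr^\infty Q). \qedhere
\]
\end{proof}

\section{Frobenius descent and blowing up} \label{blow}

From now on, $\mathcal V$ denotes a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ of characteristic zero and perfect residue field $k$ of characteristic $p>0$.
Up to the end of section \ref{limit}, we let $\mathrm{Spf}(A)$ be a smooth affine formal $\mathcal V$-scheme with \'etale coordinates $x_1, \ldots, x_d$.

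We will reduce modulo $p$ rather than modulo $\pi$.
We set $S := A/pA$ and denote by $S_m \subset S$ the $\mathcal V$-subalgebra generated by the $p^m$th powers.
It is smooth over $\mathcal V/p$, and $S$ is free over $S_m$ on the monomials $x^\alpha$ with $\alpha < p^m$ (meaning that $\alpha_i < p^m$ for all $i$).
We identify all the spaces $\mathrm{Spec}(S_m)$ with $X := \mathrm{Spec}(S)$.
Since $k$ is perfect, the residue field of $S_m$ at a point $y$ has degree $p^{\dim y}$ over that of $S_{m+1}$.
We will apply section \ref{cones} to the rings
\[
P_m := S_m[\xi_1, \ldots, \xi_d].
\]

We set $\theta_{m,i} := \partial_i^{[p^m]}$.
Recall from sections 2.2 and 3.2 of \cite{Ber96} that the ring $D^{(m)}$ of differential operators of level $m$ is generated by $A$ and the commuting operators $\theta_{j,i}$ with $j \leq m$.
It is free over $A$, on either side, on the operators $\partial^{[\alpha]}\theta_m^\beta$ with $\alpha < p^m$ and $\beta$ arbitrary.
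Its $p$-adic completion, that we denote by $R_m$, is $p$-torsion free and noetherian on both sides.

The only form of Frobenius descent that we need in order to compare levels is the following classical one:

\begin{lem} \label{descent}
The submodule $\Lambda_m := \bigoplus_{\alpha < p^m} S\partial^{[\alpha]}$ is a subring of $R_m/p$, isomorphic to the matrix algebra $\mathrm M_{p^{md}}(S_m)$.
The submodules $F_n := \bigoplus_{|\beta| \leq n} \Lambda_m\theta_m^\beta$ form a ring filtration of $R_m/p$ and
\[
\gr (R_m/p) = \Lambda_m[\xi_1, \ldots, \xi_d] \simeq \mathrm M_{p^{md}}(P_m),
\]
where $\xi_i$ is the symbol of $\theta_{m,i}$.
\end{lem}

\begin{proof}
We use the formulas
\begin{equation} \label{leib}
\partial_i^{[n]} f = \sum_{j=0}^n \partial_i^{[n-j]}(f) \partial_i^{[j]} \quad \mathrm{and} \quad \partial_i^{[a]}\partial_i^{[b]} = {a+b \choose a} \partial_i^{[a+b]}.
\end{equation}
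When $a, b < p^m \leq a+b$, the binomial coefficient is divisible by $p$ and $\partial_i^{[a+b]} \in D^{(m)}$.
It follows that $\Lambda_m$ is a subring.
It acts $S_m$-linearly on $S$, and the map $\Lambda_m \to \mathrm{End}_{S_m}(S)$ is bijective because the matrix $(\partial^{[\alpha]}(x^{\beta}))_{\alpha, \beta < p^m}$ is unitriangular.
Finally, the first formula shows that $[\theta_{m,i}, \Lambda_m] \subset \Lambda_m$, which implies the last assertion.
\end{proof}

We now fix $m$ and we set
\[
\zeta_i := p\,\theta_{m+1,i} \quad \mathrm{and} \quad J := pR_m + \sum_{i=1}^d R_m\zeta_i.
\]
This makes sense because $\zeta_i = u\,\theta_{m,i}^p$, where $u := p\,(p^m!)^p/p^{m+1}!$ is a $p$-adic unit.

\begin{lem} \label{center}
\begin{enumerate}
\item We have $[\theta_{m+1,i}, R_m] \subset R_m$.
\item Sending $\xi_i$ to $\zeta_i$ identifies $P_{m+1}$ with a central subring of $R_m/p$, over which $R_m/p$ is finite.
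\item The morphism $R_m \to R_{m+1}/p$ has kernel $J$ and image $\Lambda_{m+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to $p$-adic units, the above basis of $D^{(m)}$ consists of the operators $\partial^{[\alpha]}\zeta^\beta$ with $\alpha < p^{m+1}$.
This gives the third assertion.
The first one then follows from \eqref{leib} and continuity.
It implies that $\zeta_i$ is central modulo $p$.
Since $\partial_i^{[j]}$ kills $S_{m+1}$ for $0 < j < p^{m+1}$, formula \eqref{leib} also shows that $S_{m+1}$ is central, and the second assertion follows.
\end{proof}

We will consider the blowing up and the extended Rees ring of the ideal $J$:
\[
\widetilde R := \bigcup_{n \geq 0} p^{-n}J^n \subset R_m[1/p] \quad \mathrm{and} \quad \mathcal R := \bigoplus_{n \in \mathbb Z} J^n
\]
(with $J^n = R_m$ for $n \leq 0$).
We denote by $s \in \mathcal R$ the element $1$ placed in degree $-1$ and by $t \in \mathcal R$ the element $p$ placed in degree $1$.
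Both of them are central.
The first part of the next proposition is the main step in the proof of theorem 3.5.3 of \cite{Ber96}.

\begin{prop} \label{rees}
\begin{enumerate}
\item The ring $\widetilde R$ is noetherian and its $p$-adic completion is $R_{m+1}$.
\item The ring $\mathcal R$ is noetherian and $\mathcal R/(s,t)$ is a graded quotient of $\Lambda_{m+1}[\xi_1, \ldots, \xi_d]$, with $\xi_i$ sent to the class of $\zeta_i$ in degree one.
\end{enumerate}
\end{prop}

\begin{proof}
It follows from lemma \ref{center} that
\begin{equation} \label{powers}
p^{-n}J^n = \sum_{|\beta| \leq n} R_m \theta_{m+1}^\beta,
\end{equation}
and that the graded ring attached to this increasing filtration of $\widetilde R$ is a quotient of a polynomial ring over $R_m$.
Therefore $\widetilde R$ is noetherian, and so is its Rees ring, which is isomorphic to $\bigoplus_{n \geq 0} J^n$.
The ring $\mathcal R$ is generated by the latter and the central element $s$, and it is also noetherian.
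Its quotient by $(s,t)$ is $\bigoplus_{n \geq 0} J^n/(J^{n+1} + pJ^{n-1})$.
It is generated by $R_m/J = \Lambda_{m+1}$ and the classes of the $\zeta_i$, which are central because $[\zeta_i, R_m] \subset pR_m$.

It remains to consider the maps $D^{(m+1)}/p^n \to \widetilde R/p^n \to R_{m+1}/p^n$.
The first one is surjective by \eqref{powers}, since $R_m = D^{(m)} + p^nR_m$.
Their composite is bijective, and both maps are therefore bijective.
\end{proof}

As a consequence, $R_{m+1}$ is flat over $\widetilde R$ on both sides.
If we set
\[
D_m := R_m[1/p],
\]
we recover the fact that $D_{m+1}$ is flat over $D_m = \widetilde R[1/p]$ on both sides.

\section{Level raising and multiplicities} \label{mult}

We only deal with left modules in this section, but everything holds for right modules with the same proofs.

Let $M$ be a finitely generated $D_m$-module.
We choose a \emph{lattice} $N \subset M$, that is, a finitely generated $R_m$-submodule such that $N[1/p] = M$, and then a good filtration on $N/pN$.
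By lemma \ref{descent}, the graded module $\gr(N/pN)$ is a module over $\mathrm M_{p^{md}}(P_m)$.
As a graded $P_m$-module, it is therefore the direct sum of $p^{md}$ isomorphic modules.

\begin{dfn}
The \emph{dimension} of $M$ is the dimension of the $P_m$-module $\gr(N/pN)$.
When it is at most $e$, the \emph{sequence of multiplicities of level $m$} of $M$ is
\[
\nu^e_m(M) := \frac 1{p^{md}}\, \mu^e(\gr(N/pN)) \in \mathbb Z_{\geq 0}^{d+1}.
\]
\end{dfn}

\begin{rmks}
\begin{enumerate}
\item The argument recalled before proposition \ref{zeroinf} shows that these notions depend neither on the filtration nor on the lattice.
They record part of the characteristic cycle of level $m$ (section 5 of \cite{Ber02}).
\item Using induced lattices and filtrations, we see that a subquotient of $M$ has dimension at most $\dim M$ and that $\nu^e_m$ is additive.
\item We have $\nu^e_m(M) = 0$ if and only if $\dim M < e$.
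Moreover, $\dim M < 0$ if and only if $M=0$, by Nakayama's lemma.
\end{enumerate}
\end{rmks}

\begin{xmps}
We take $\mathcal V = \mathbb Z_p$ and we let $\mathrm{Spf}(A)$ be the affine line.
\begin{enumerate}
\item We have $\nu^1_m(A[1/p]) = (1,0)$ and $\nu^1_m(D_m/D_mx) = (0,1)$ for all $m$.
\item The module $M := D_0/D_0(\partial - 1)$ satisfies $\nu^1_0(M) = (1,0)$.
However, $D_1 \otimes_{D_0} M = 0$ because $\partial$ is topologically nilpotent in $R_1$.
The next inequality may thus be strict.
\end{enumerate}
\end{xmps}

\begin{thm} \label{raise}
Let $M$ be a finitely generated $D_m$-module and $M' := D_{m+1} \otimes_{D_m} M$.
If both $M$ and $M'$ have dimension at most $e$, then
\[
p^d\, \nu^e_{m+1}(M') \leq p^e\, \nu^e_m(M).
\]
\end{thm}

\begin{proof}
We fix a lattice $N \subset M$ and a good filtration $F$ on $\overline N := N/pN$, with graded module $G$.
We also view $\overline N$ as a finitely generated $P_{m+1}$-module through lemma \ref{center}.
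We will prove that it has dimension at most $e$ and that
\begin{equation} \label{chain}
p^{(m+1)d}\, \nu^e_{m+1}(M') \leq \mu^e(\gr^0 \overline N) \leq \mu^e(\gr^\infty \overline N) = p^e \mu^e(G).
\end{equation}
The theorem follows after dividing by $p^{md}$.
The inequality in the middle is proposition \ref{zeroinf}.

We start with the equality on the right.
For any graded $P_m$-module $Q$, let $\Phi(Q)$ be the graded $P_{m+1}$-module defined by
\[
\Phi(Q)_n := Q_{pn-p+1} \oplus \cdots \oplus Q_{pn},
\]
on which $\xi_i$ acts as $u\xi_i^p$.
The functor $\Phi$ is exact and preserves finite generation and dimension.
The $P_{m+1}$-module $\bigoplus_n F_{pn}\overline N/F_{pn-p}\overline N$ has a finite filtration whose associated graded is $\Phi(G)$.
Hence $(F_{pn}\overline N)_n$ is a good filtration for the action of $P_{m+1}$, and we have $\dim \overline N = \dim G$ and $\mu^e(\gr^\infty \overline N) = \mu^e(\Phi(G))$.
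It remains to check that $\mu^e(\Phi(Q)) = p^e\mu^e(Q)$.
By additivity, we may assume that $Q$ is a shift of $P_m/\mathfrak q$ and has dimension $e$, where $\mathfrak q$ is a homogeneous prime lying over some point $y$.
Both modules then have irreducible support and only $y$ contributes.
In formula \eqref{limn}, the change of residue field gives a factor $p^{\dim y}$ and the change of grading gives a factor $p^{e - \dim y}$, as required.

We turn to the inequality on the left.
Let $\widetilde N := \widetilde RN = \bigcup_n p^{-n}J^nN \subset M$.
By proposition \ref{rees} and flatness, $R_{m+1} \otimes_{\widetilde R} \widetilde N$ is a lattice in $M'$, and its reduction modulo $p$ is $\widetilde N/p\widetilde N$.
By \eqref{powers} and lemma \ref{center}, the images $F'_n$ of the modules $p^{-n}J^nN$, for $n \geq 0$, form a good filtration of $\widetilde N/p\widetilde N$.
If we denote by $G'$ the corresponding graded module, then
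\[
\dim G' \leq e \quad \mathrm{and} \quad \mu^e(G') = p^{(m+1)d}\, \nu^e_{m+1}(M').
\]

We consider the finitely generated graded $\mathcal R$-module $\mathcal N := \bigoplus_{n \in \mathbb Z} J^nN$, on which both $s$ and $t$ are injective.
By proposition \ref{rees}, any subquotient of $\mathcal N$ killed by $s$ and $t$ is a finitely generated $P_{m+1}$-module.
We let $W$ be the support of $\mathcal N/(s,t)\mathcal N$ and we compute in two ways the Euler characteristic $\chi \in \mathrm K(W)$ of the Koszul complex of $(s,t)$ on $\mathcal N$.

Since $s$ is injective, this complex is quasi-isomorphic to $t : L(-1) \to L$, where
\[
L := \mathcal N/s\mathcal N = \bigoplus_{n \geq 0} J^nN/J^{n+1}N.
\]
Let $L_{\mathrm{tors}}$ be the submodule of elements killed by a power of $t$ and
\[
T := \bigoplus_{a \geq 0} t^aL_{\mathrm{tors}}/t^{a+1}L_{\mathrm{tors}}.
\]
This is a finite sum because $\mathcal R$ is noetherian.
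The class of $v \in J^nN$ belongs to $L_{\mathrm{tors}}$ if and only if $p^av \in J^{n+a+1}N$ for some $a$, that is, if and only if $p^{-n}v \in p\widetilde N$.
Thus $L/L_{\mathrm{tors}} \simeq \bigoplus_n F'_n$, with $t$ acting as the inclusion, and there exists an exact sequence
\[
0 \to L_{\mathrm{tors}}/tL_{\mathrm{tors}} \to L/tL \to G' \to 0.
\]
In particular, $W = \Supp G' \cup \Supp T$, and the kernel and the cokernel of $t$ on each $t^aL_{\mathrm{tors}}$ are supported in $W$.
By the snake lemma, the Euler characteristic of $t$ is additive.
On a module $Q$ killed by $t$, it is equal to $(1-z)[Q]$.
Therefore
\[
\chi = [G'] + (1-z)[T].
\]

Since $t$ is injective, the Koszul complex is also quasi-isomorphic to $s : L^*(1) \to L^*$, where
\[
L^* := \mathcal N/t\mathcal N = \bigoplus_{n \in \mathbb Z} J^nN/pJ^{n-1}N.
\]
The class of $v \in J^nN$ is now killed by a power of $s$ if and only if $v \in pN$.
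The quotient of $L^*$ by its $s$-power torsion is thus $\bigoplus_n J^n\overline N$, whose reduction modulo $s$ is $\gr^0 \overline N$.
The same argument as above provides a module $T^*$, supported in $W$, such that
\[
\chi = [\gr^0 \overline N] + (1-z^{-1})[T^*].
\]
Comparing both formulas, we obtain
\[
[\gr^0 \overline N] - [G'] = (1-z)\,[T \oplus T^*(1)] \quad \mathrm{in} \quad \mathrm K(W),
\]
and proposition \ref{balance} shows that $\mu^e(G') \leq \mu^e(\gr^0 \overline N)$.
This finishes the proof of \eqref{chain}.
\end{proof}

\begin{cor} \label{station}
Let $M$ be a finitely generated $D_m$-module and $M_n := D_n \otimes_{D_m} M$ for $n \geq m$.
Assume that $\dim M_n \leq d$ for all $n \geq m$.
\begin{enumerate}
\item The sequence $\nu^d_n(M_n)$ is non increasing and eventually constant.
\item If one of its terms vanishes, then $M_n = 0$ for large $n$.
\end{enumerate}
\end{cor}

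\begin{proof}
The first assertion follows from the theorem because the lexicographic order is a well-ordering.
If one term vanishes, then $\dim M_n \leq d-1$ for large $n$.
Assume now that $\dim M_n \leq e$ for large $n$, with $0 \leq e < d$.
The sequence $\nu^e_n(M_n)$ is again eventually constant, and its final value $\nu$ satisfies $p^d\nu \leq p^e\nu$.
Thus $\nu = 0$ and $\dim M_n \leq e-1$ for large $n$.
We conclude by descending induction on $e$.
\end{proof}

\section{Passing to infinite level} \label{limit}

We keep the same notations and we set $D^\dagger_{\mathbb Q} := \varinjlim D_m$.
This ring is flat over each $D_m$, and therefore coherent, on both sides.
The modules to which we want to apply corollary \ref{station} are provided by the following standard estimate:

\begin{lem} \label{extdim}
If $M$ is a finitely generated $D_m$-module, then the right module $\Ext^i_{D_m}(M, D_m)$ has dimension at most $2d-i$.
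\end{lem}

\begin{proof}
Let $N$ be a lattice in $M$ and $E := \Ext^i_{R_m}(N, R_m)$.
The quotient of $E$ by its $p$-power torsion is a lattice in $\Ext^i_{D_m}(M, D_m)$, and it is sufficient to bound the dimension of $E/pE$.
This is a submodule of
\[
\Ext^i_{R_m}(N, R_m/p) = \Ext^i_{R_m/p}(N/pN, R_m/p).
\]
We choose a good filtration on $N/pN$ and we lift a graded free resolution of $\gr(N/pN)$ to a filtered free resolution.
This endows the last module with a good filtration whose graded module is a subquotient of
\[
\Ext^i_{\gr(R_m/p)}\left(\gr(N/pN), \gr(R_m/p)\right).
\]
By lemma \ref{descent} and Morita equivalence, this is a finite direct sum of $P_m$-modules of the form $\Ext^i_{P_m}(Q, P_m)$.
The ring $P_m$ is smooth of relative dimension $2d$ over $\mathcal V/p$, and is therefore Gorenstein.
It follows that these modules vanish at all primes of height less than $i$.
\end{proof}

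\begin{prop} \label{topext}
Let $M$ be a finitely presented $D^\dagger_{\mathbb Q}$-module and $E^i := \Ext^i_{D^\dagger_{\mathbb Q}}(M, D^\dagger_{\mathbb Q})$.
\begin{enumerate}
\item We have $E^i = 0$ for $i > d$.
\item Any decreasing sequence of finitely generated submodules of $E^d$ is stationary.
\end{enumerate}
\end{prop}

\begin{proof}
We can write $M = D^\dagger_{\mathbb Q} \otimes_{D_m} M_m$, where $M_m$ is a finitely generated $D_m$-module.
For $n \geq m$, we set $E^i_n := \Ext^i_{D_n}(D_n \otimes_{D_m} M_m, D_n)$.
By flatness, we have $E^i_n = E^i_m \otimes_{D_m} D_n$ and $E^i = \varinjlim_n E^i_n$.
Lemma \ref{extdim} shows that $\dim E^i_n \leq 2d-i$ for all $n$, and the first assertion follows from corollary \ref{station}.

The same corollary shows that $\nu^d_n(E^d_n)$ is eventually constant.
Let $\ell$ be the sum of the entries of its final value.
We will prove that any chain $L_0 \subsetneq \cdots \subsetneq L_r$ of finitely generated submodules of $E^d$ satisfies $r \leq \ell$.
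We choose finite subsets $\Sigma_0 \subset \cdots \subset \Sigma_r$ of some $E^d_{n_0}$ whose images generate these submodules.
For $n \geq n_0$, we let $L_{a,n} \subset E^d_n$ be the submodule generated by $\Sigma_a$ and $Q_{a,n} := L_{a,n}/L_{a-1,n}$.
By flatness again, we have $Q_{a,n} = Q_{a,n_0} \otimes_{D_{n_0}} D_n$.
These modules have dimension at most $d$, and their limit $L_a/L_{a-1}$ is not zero.
Corollary \ref{station} then shows that $\nu^d_n(Q_{a,n}) \neq 0$ for all $n$ and $1 \leq a \leq r$.
Since $\nu^d_n$ is additive with values in $\mathbb Z_{\geq 0}^{d+1}$, we obtain $r \leq \ell$ by taking $n$ large.
\end{proof}

\begin{rmk}
The first assertion is Bernstein's inequality and is due to Caro (\cite{Car11}).
In the above proof, it results from the competition between the factor $p^e$, which comes from Frobenius, and the factor $p^d$, which comes from descent.
\end{rmk}

\section{Homological dimension} \label{homdim}

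We begin with a general criterion.
Recall that an inverse system $(E_j)_{j \geq 0}$ satisfies the \emph{Mittag-Leffler condition} if, for each $j$, the images of the maps $E_{j'} \to E_j$ are eventually constant.
In this case, $\varprojlim^1 E_j = 0$.

\begin{lem} \label{ml}
Let $R$ be a left coherent ring in which all left ideals are countably generated.
Assume that
\begin{enumerate}
\item all finitely presented left modules have projective dimension at most $n$,
\item for any sequence $M_0 \to M_1 \to \cdots$ of finitely presented left modules, the inverse system $\Ext^n_R(M_j, R)$ satisfies the Mittag-Leffler condition.
\end{enumerate}
Then $R$ has homological dimension at most $n$.
\end{lem}

\begin{proof}
By Auslander's theorem (\cite{Aus55}), it is sufficient to show that $\Ext^{n+1}_R(R/I, L) = 0$ for any left ideal $I$ and any left module $L$.
We write $I$ as the union of an increasing sequence of finitely generated left ideals $I_j$ and we set $M_j := R/I_j$.
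The exact sequence
\[
0 \to \bigoplus_j M_j \to \bigoplus_j M_j \to R/I \to 0
\]
and the first hypothesis give
\[
\Ext^{n+1}_R(R/I, L) \simeq {\varprojlim}^1 \Ext^n_R(M_j, L).
\]
Since $M_j$ has a resolution of length $n$ by finitely generated projective modules, the natural map $\Ext^n_R(M_j, R) \otimes_R L \to \Ext^n_R(M_j, L)$ is bijective.
Finally, a right exact functor preserves the Mittag-Leffler condition, so that our $\varprojlim^1$ vanishes.
\end{proof}

\begin{rmk}
The second hypothesis cannot be dropped.
The ring of differential operators of the field $k(x)$ is an increasing union of matrix algebras over fields and satisfies the other hypotheses with $n=0$, but it is not semisimple.
\end{rmk}

We now let $\mathcal X$ be a non empty quasi-compact separated smooth formal $\mathcal V$-scheme of pure relative dimension $d$, and $Z$ a divisor (possibly empty) in its special fiber.
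We write
\[
\mathcal D := \mathcal D^\dagger_{\mathcal X}({}^\dagger Z)_{\mathbb Q}
\]
for the sheaf of arithmetic differential operators with overconvergent singularities along $Z$.
It coincides with $\mathcal D^\dagger_{\mathcal X,\mathbb Q}$ outside $Z$, and twisting by $\omega_{\mathcal X}$ exchanges coherent left and right modules.
We will rely on the following published results.
\begin{enumerate}
\item[(a)] The sheaf $\mathcal D$ is coherent.
It is the direct limit of a sequence of sheaves of rings $\mathcal D_m$ whose sections on affine open subsets are noetherian.
On such an open subset, coherent $\mathcal D$-modules (left or right) are generated by their global sections and have no higher cohomology (sections 3.6 and 4.3 of \cite{Ber96}).
\item[(b)] A coherent $\mathcal D$-module which vanishes outside $Z$ is zero (4.3.12 of \cite{Ber96}).
\item[(c)] Locally, a coherent $\mathcal D$-module has a finite resolution by direct summands of finite free modules (section 4.4 of \cite{Ber00} when $Z = \emptyset$, and \cite{Noo07} in general).
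\item[(d)] The Spencer complex $\mathcal D^\dagger_{\mathcal X,\mathbb Q} \otimes_{\mathcal O_{\mathcal X}} \bigwedge^\bullet \mathcal T_{\mathcal X}$ is a resolution of $\mathcal O_{\mathcal X, \mathbb Q}$ (section 4.3 of \cite{Ber00}).
\end{enumerate}

\begin{lem} \label{sheaf}
If $\mathcal M$ is a coherent left $\mathcal D$-module, then $\sExt^i_{\mathcal D}(\mathcal M, \mathcal D) = 0$ for $i > d$, and any decreasing sequence of coherent submodules of $\sExt^d_{\mathcal D}(\mathcal M, \mathcal D)$ is stationary.
\end{lem}

\begin{proof}
All these sheaves are coherent right modules.
By (b), it is sufficient to prove both assertions outside $Z$.
We cover the complement of $Z$ with finitely many affine open subsets having \'etale coordinates, and we apply (a) and proposition \ref{topext} to each of them.
\end{proof}

\begin{thm} \label{mainthm}
Assume that coherent left $\mathcal D$-modules are generated by their global sections and have no higher cohomology on $\mathcal X$.
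Let $c \in \mathbb Z_{\geq 0}$ be such that coherent right $\mathcal D$-modules have no cohomology in degree greater than $c$.
Then $R := \Gamma(\mathcal X, \mathcal D)$ has homological dimension at most $d+c$.
\end{thm}

\begin{proof}
As usual, our first hypothesis implies that $R$ is left coherent and that $\mathcal M \mapsto M := \Gamma(\mathcal X, \mathcal M)$ is an exact equivalence between coherent left $\mathcal D$-modules and finitely presented left $R$-modules.
We verify the other conditions of lemma \ref{ml} with $n := d+c$.

Let $I \subset R$ be a left ideal and $I_m$ its inverse image in $\Gamma(\mathcal X, \mathcal D_m)$.
Since $\mathcal X$ is noetherian, $I$ is the union of the images of the $I_m$.
We fix a finite affine covering of $\mathcal X$.
By (a), there exist $f_1, \ldots, f_r \in I_m$ that generate the same left ideal as $I_m$ on each member of the covering.
Any element of $I_m$ then defines a global section of $\sum \mathcal Df_i$, and this section lies in $\sum Rf_i$ by exactness.
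Thus $I$ is countably generated.

If $\mathcal M$ and $\mathcal L$ are coherent left $\mathcal D$-modules, a resolution of $M$ by finite free modules provides a spectral sequence
\[
H^a\left(\mathcal X, \sExt^b_{\mathcal D}(\mathcal M, \mathcal L)\right) \Rightarrow \Ext^{a+b}_R(M, L).
\]
The left hand side vanishes for $a > d$ by Grothendieck's vanishing theorem.
By (c), it also vanishes when $b$ exceeds a bound that does not depend on $\mathcal L$.
It follows that $M$ has finite projective dimension.
When $M \neq 0$, this dimension is the largest $i$ such that $\Ext^i_R(M,R) \neq 0$.
We now take $\mathcal L = \mathcal D$ and use lemma \ref{sheaf}.
We obtain $\Ext^i_R(M,R) = 0$ for $i > n$, so that $M$ has projective dimension at most $n$, as well as a functorial isomorphism
\[
\Ext^n_R(M,R) \simeq H^c\left(\mathcal X, \sExt^d_{\mathcal D}(\mathcal M, \mathcal D)\right).
\]

Finally, let $\mathcal M_0 \to \mathcal M_1 \to \cdots$ be a sequence of coherent left modules.
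The transition maps of the inverse system $\sExt^d_{\mathcal D}(\mathcal M_j, \mathcal D)$ have coherent images, and lemma \ref{sheaf} shows that this system satisfies the Mittag-Leffler condition.
The functor $H^c(\mathcal X, -)$ is right exact on coherent right modules and therefore preserves this condition.
\end{proof}

Recall that the \emph{weakly complete Weyl algebra} $A_d(K)^\dagger$ is the ring of all series $\sum a_{\alpha,\beta} x^\alpha \partial^{[\beta]}$ in $d$ variables, with coefficients in $K$, such that $|a_{\alpha,\beta}| \leq C\rho^{|\alpha| + |\beta|}$ for some $C > 0$ and $\rho < 1$.

\begin{cor} \label{maincor}
If $\mathcal X$ is affine, then $\Gamma(\mathcal X, \mathcal D^\dagger_{\mathcal X}({}^\dagger Z)_{\mathbb Q})$, and in particular $\Gamma(\mathcal X, \mathcal D^\dagger_{\mathcal X, \mathbb Q})$, has homological dimension $d$.
So does $A_d(K)^\dagger$.
\end{cor}

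\begin{proof}
In the affine case, the theorem applies with $c=0$ by (a).
The ring $A_d(K)^\dagger$ is $\Gamma(\mathcal X, \mathcal D)$ when $\mathcal X$ is the formal projective space and $Z$ is the hyperplane at infinity, and the hypothesis on left modules is then satisfied by \cite{Huy98}.
In this situation, the sheaf $\omega_{\mathcal X} \otimes \mathcal O_{\mathcal X}({}^\dagger Z)_{\mathbb Q}$ is free on $\mathrm dx_1 \wedge \cdots \wedge \mathrm dx_d$.
A coherent right module thus has the same underlying abelian sheaf as a coherent left module, and we may again take $c=0$.

For the lower bound, we consider the coherent module $\mathcal M := \mathcal D \otimes_{\mathcal D^\dagger_{\mathcal X,\mathbb Q}} \mathcal O_{\mathcal X,\mathbb Q}$.
By (d), the sheaf $\sExt^d_{\mathcal D}(\mathcal M, \mathcal D)$ surjects onto $\omega_{\mathcal X,\mathbb Q}$ outside $Z$.
It is therefore not zero.
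In both cases, this implies that its module of global sections $\Ext^d_R(M,R)$ is not zero either.
\end{proof}

\begin{rmks}
\begin{enumerate}
\item The hypotheses used in this proof are symmetric, and the right global dimension of these rings is also equal to $d$.
\item When $d=1$, the corollary says that every left or right ideal, finitely generated or not, is projective.
\end{enumerate}
\end{rmks}

\begin{cor} \label{flag}
If $\mathcal X$ is a formal projective space, or the formal flag variety of a split semisimple group over $\mathcal V$, then $\Gamma(\mathcal X, \mathcal D^\dagger_{\mathcal X, \mathbb Q})$ has homological dimension $2d$.
\end{cor}

\begin{proof}
Coherent left modules are generated by their global sections and have no higher cohomology, by \cite{Huy97} in the first case and \cite{Noo09} in the second one.
The theorem therefore applies with $c=d$.
Conversely, if $M := \Gamma(\mathcal X, \mathcal O_{\mathcal X,\mathbb Q})$, it follows from (d) that
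\[
\Ext^{2d}_R(M,M) \simeq H^{2d}(\mathcal X, \Omega^\bullet_{\mathcal X,\mathbb Q}) \neq 0. \qedhere
\]
\end{proof}

We finish with the integral ring.
Berthelot showed in section 4.4 of \cite{Ber00} that it is a union of rings of homological dimension $2d+1$.
The dimension drops in the limit:

\begin{thm} \label{integral}
If $\mathcal X$ is affine, then $D := \Gamma(\mathcal X, \mathcal D^\dagger_{\mathcal X})$ has homological dimension $d+1$.
\end{thm}

\begin{proof}
The element $\pi$ is a central non zero divisor in $D$, and $D/\pi D$ is Grothendieck's ring of differential operators on the special fiber.
After extending scalars to an algebraic closure of $k$, this last ring has homological dimension $d$ by \cite{Smi87}.
Since such an extension cannot decrease homological dimension, $D/\pi D$ has homological dimension at most $d$.
It follows that any $D$-module killed by $\pi$ has projective dimension at most $d+1$.
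By Auslander's lemma on filtered modules (\cite{Aus55}), the same is true of any $\pi$-power torsion module $T$, because $T$ is the union of its submodules $T[\pi^j]$.

On the other hand, $D[1/\pi]$ is a countable direct limit of free modules and has projective dimension at most one over $D$.
Corollary \ref{maincor} then shows that any $D[1/\pi]$-module has projective dimension at most $d+1$ over $D$.
If $M$ is $\pi$-torsion free, the exact sequence
\[
0 \to M \to M[1/\pi] \to M[1/\pi]/M \to 0
\]
gives the same bound for $M$.
An arbitrary module is an extension of a torsion free module by a torsion module, and the upper bound follows.

For the lower bound, we write $\mathcal X = \mathrm{Spf}(A)$ and we let $\kappa$ be the residue field of $A$ at a maximal ideal.
The ring $A$ is regular of dimension $d+1$ at this ideal.
Moreover, $D$ is flat as a right $A$-module, since it is a direct limit of $p$-adic completions of projective modules.
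Therefore
\[
\Ext^{d+1}_D(D \otimes_A \kappa, A) = \Ext^{d+1}_A(\kappa, A) \neq 0. \qedhere
\]
\end{proof}

\end{document}
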